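\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\NCF}{\mathrm{NCF}}
\newcommand{\stmt}[1]{\medskip\noindent{\em #1:}}
\newcommand{\pf}{\smallskip\noindent{\em Proof:} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{State-Independent Contextuality without Logical Contextuality on rank-one Projectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Yu-Oh set has state-independent contextuality (SIC) and no strongly contextual state, but it does have logically contextual states, that is, Hardy-type paradoxes. We show that SIC does not force even logical contextuality. For every dimension $d\ge3$ and every $\varepsilon>0$, we construct a finite set of rank-one projectors on which no quantum state is logically contextual, while every state $\rho$ has contextual fraction greater than $1-\lambda_{\min}(\rho)-\varepsilon$. This is optimal for all states at once, since the contextual fraction can exceed $1-\lambda_{\min}(\rho)$ only on a Kochen-Specker set. The construction also works with real projectors.
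\end{abstract}

\section{Introduction}

Contextuality is the impossibility of explaining quantum measurements by values that exist in advance and do not depend on what else is measured. It goes back to Bell \cite{bell} and to Kochen and Specker \cite{ks}, and it is now studied as a resource for quantum computation \cite{howard,raussendorf}. It is classified in two ways. The first, due to Abramsky and Brandenburger \cite{ab}, distinguishes probabilistic, logical and strong contextuality, in increasing order of strength. Logical contextuality is the general form of Hardy's paradox \cite{hardy}. The contextual fraction \cite{abm} adds a numerical scale, on which strong contextuality has the value $1$. The second classification asks whether a fixed set of measurements is contextual for every state. Kochen-Specker sets are at the top of both, being exactly the systems on which every state is strongly contextual \cite{event}.

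How much strength does state-independent contextuality (SIC) force by itself? Nie, Wang and Liu \cite{nwl} proved that the Yu-Oh set \cite{yuoh}, the smallest SIC set of rays \cite{ckp}, has no strongly contextual state. He et al.\ \cite{he} then found four logically contextual states on this set and derived twelve Hardy paradoxes from them. The Yu-Oh set therefore separates SIC only from the top level of the hierarchy. General constructions of SIC sets use gadgets that forbid certain rays from all taking the value $1$ \cite{gadget,leifer,higher}. Gadgets that forbid a pair of rays always produce logically contextual states, and the constructions with larger gadgets do not exclude such states. To our knowledge, no SIC set was known to be free of them.

In this paper, we show that such sets exist in every dimension $d\ge3$, and we determine exactly how contextual they can be. For every $\varepsilon>0$ there is a finite set of rays in $\mathbb{C}^d$ on which no state is logically contextual and on which the contextual fraction of every state $\rho$ satisfies
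\[
1-\lambda_{\min}(\rho)-\varepsilon<\CF(\rho)<1-\lambda_{\min}(\rho).
\]
Here $\lambda_{\min}(\rho)\le 1/d$ is the least eigenvalue of $\rho$. No set other than a Kochen-Specker set can exceed $1-\lambda_{\min}(\rho)$ for any state. For the maximally entangled state, contextual fractions close to $1$ are familiar from the chained Bell inequalities \cite{bkp}. Here one set of measurements gives them for all pure states, and admits no Hardy paradox for any state. All orthogonality relations between the rays are taken into account, and the proof uses no computer calculation.

The construction borrows several ideas. Forbidding tuples of rays by gadgets follows \cite{gadget,leifer,higher}. Widening the angle between two rays by repeated deductions is known from \cite{pitowsky,acs,gadget}. Short cycles are removed by the method of Erd\H{o}s \cite{erdos}, and perturbing a degenerate drawing of a graph of large girth recalls O'Donnell's work on unit distance graphs \cite{odonnell}. What we add is a way to confine the impossible events of every state to a part of the system without cycles, together with constraints that make the bound on the contextual fraction sharp.

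Section 2 gives the definitions and three basic lemmas. Section 3 develops a method for building systems without logically contextual states. Section 4 applies it to prove the main result, Theorem~2, and Section 5 concludes.

\section{Background}

Throughout, $d\ge3$ and $\F$ is $\mathbb{R}$ or $\mathbb{C}$. When $\F=\mathbb{R}$, ``unitary'' means orthogonal. We identify a ray $u$ of $\F^d$ with its rank-one projector, and write $|u\rangle$ for a unit vector in it. The distance between two rays is the operator norm of the difference of their projectors. A state is a density operator $\rho$ on $\mathbb{C}^d$. It gives the ray $u$ the probability $p_\rho(u)=\langle u|\rho|u\rangle$, and $|p_\rho(u)-p_\rho(w)|$ is at most the distance between $u$ and $w$. Put
\[
m(\rho)=\min\{p_\rho(u): u\text{ is a ray of }\F^d\}.
\]
This is $\lambda_{\min}(\rho)$ if $\F=\mathbb{C}$, and $\lambda_{\min}(\mathrm{Re}\,\rho)$ if $\F=\mathbb{R}$. In both cases $m(\rho)\le1/d$, and $m(\rho)=0$ for pure states.

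A {\em system} is a nonempty finite set $\mathcal{M}$ of rays. Its {\em contexts} are its maximal subsets of mutually orthogonal rays. It is {\em complete} if every context is a basis. A {\em global assignment} of a complete system is a map $v:\mathcal{M}\to\{0,1\}$ that takes the value $1$ exactly once in each context. Let $A$ be the set of global assignments. If $A$ is empty, the system is a {\em Kochen-Specker set}.

A global assignment $v$ is {\em $\rho$-possible} if $v(u)=1$ implies $p_\rho(u)>0$. Following \cite{ab}, a state $\rho$ is {\em strongly contextual} if there is no $\rho$-possible assignment. It is {\em logically contextual} if there is a ray $u$ with $p_\rho(u)>0$ to which no $\rho$-possible assignment gives the value $1$. Every strongly contextual state is logically contextual. The {\em noncontextual fraction} \cite{abm} is
\begin{equation}\label{ncf}
\NCF(\rho)=\max\Big\{\sum_{v\in A}\mu_v:\ \mu_v\ge0,\ \ \sum_{v\in A}\mu_v v(u)\le p_\rho(u)\text{ for all }u\in\mathcal{M}\Big\},
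\end{equation}
and the {\em contextual fraction} is $\CF(\rho)=1-\NCF(\rho)$. A state is contextual exactly when $\CF(\rho)>0$. The system has SIC if every state is contextual.

For example, suppose that two non-orthogonal rays $u,u'$ never both take the value $1$ in a global assignment. Such a configuration is called a $01$-gadget \cite{gadget} when $A$ is nonempty. For $\rho=|u\rangle\langle u|$, every $\rho$-possible assignment has $v(u)=1$, and hence $v(u')=0$. Since $p_\rho(u')>0$, this state is logically contextual. In the Yu-Oh set, $(1,1,1)$ and $(-1,1,1)$ form such a pair.

The first lemma gives the limit that our systems will approach.

\stmt{Lemma~1} If a complete system is not a Kochen-Specker set, then $\CF(\rho)\le1-m(\rho)$ for every state $\rho$. The inequality is strict whenever $\rho$ is not logically contextual.

\pf The weight $m(\rho)$ on a single global assignment is feasible in (\ref{ncf}). This proves the first claim.

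Suppose that $\rho$ is not logically contextual. If $m(\rho)=0$, a small positive weight on one $\rho$-possible assignment is feasible, so $\NCF(\rho)>0$. If $m(\rho)>0$, every ray takes the value $1$ in some global assignment. Hence every ray also takes the value $0$ in some global assignment. The weights $\mu_v=m(\rho)/(|A|-1)$ are therefore feasible, and their sum exceeds $m(\rho)$. \epf

The first claim uses only that each outcome has probability at least $m(\rho)$. It therefore also holds for projectors over $\F$ of any rank.

We shall choose the orthogonality relations first and the rays afterwards. A {\em diagram} is a finite set of {\em points} covered by a family of $d$-element subsets, called {\em blocks}. Its {\em incidence graph} joins each block to the points it contains. A diagram is a {\em forest} if this graph has no cycle. A global assignment of a diagram gives the value $1$ to exactly one point of each block, and $0$ to the others.

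A {\em realization} $r$ places each point $x$ at a ray $r(x)$, so that every block becomes an orthogonal basis. Different points may be placed at the same ray. We write $p_\rho(x)$ for $p_\rho(r(x))$, and measure the distance between two realizations by the largest displacement of a point. Two rays are {\em oblique} if they are neither equal nor orthogonal. A realization is {\em faithful} if any two points with no common block are placed at oblique rays.

We need two properties of forests. The first is a simple possibilistic case of Vorob'ev's extension theorem \cite{vorobev}.

\stmt{Lemma~2} Consider a realization of a forest, a state $\rho$, and a point $u$ with $p_\rho(u)>0$. There is a $\rho$-possible global assignment with $v(u)=1$.

\pf We treat each component separately. In a component that does not contain $u$, any point of positive probability plays the role of $u$. Order the blocks, starting with one that contains $u$, so that each later block meets the union of the earlier ones in exactly one point. We assign values block by block, keeping the property that points of value $1$ have $p_\rho>0$ and points of value $0$ have $p_\rho<1$.

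In the first block, give $1$ to $u$. Let a later block meet the earlier ones in $x$. If $v(x)=1$, give $0$ to its other points. If $v(x)=0$, then $p_\rho(x)<1$, so another point of the block has positive probability. Give $1$ to that point and $0$ to the rest. The property is kept because the probabilities in a block sum to $1$. \epf

\stmt{Lemma~3} Each of the following conditions defines an open dense set of realizations of a forest.
\begin{enumerate}
\item[(a)] Two given points $x,y$ with no common block are placed at oblique rays.
\item[(b)] $d$ given points in $d$ different components are placed at linearly independent rays.
\end{enumerate}

\pf Both conditions are open. Applying unitaries near the identity to a whole component moves any chosen point of it over a neighbourhood in projective space. Doing this to one component after another proves density in (b). It also proves (a) when $x$ and $y$ are in different components.

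Otherwise, let $x=x_0,B_1,x_1,\dots,B_l,x_l=y$ be the path from $x$ to $y$ in the incidence graph, where $l\ge2$, and put $z=x_{l-1}$. We use induction on $l$. We may assume $r(x)\ne r(z)$: for $l=2$ these rays are orthogonal, and for $l>2$ the induction hypothesis provides a small perturbation that makes them oblique.

Delete $z$ from the incidence graph. Apply a unitary fixing $r(z)$ to all points in the resulting component of $y$. This gives another realization and does not move $x$. As the unitary varies near the identity, $r(y)$ covers a neighbourhood in the projective space of $r(z)^\perp$, which has dimension $d-2\ge1$. Since $r(x)\neq r(z)$, the rays of this space orthogonal to $r(x)$ form a proper projective subspace. At most one further ray equals $r(x)$. Both can be avoided by an arbitrarily small move. \epf

\section{Method}

We first build a forest that forbids one combination of values. Take a finite rooted tree in which the root has $d$ children and every other inner node has $d-1$ children. Write $d_a$ for the number of children of an inner node $a$. The associated {\em exclusion tree} is the following diagram.
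\begin{enumerate}
\item Each leaf $a$ gives a point $y_a$, called a {\em terminal}.
\item Each inner node $a$ gives a block $B_a=\{x_{a,1},\dots,x_{a,d}\}$ of new points. If $a$ is not the root, put $y_a=x_{a,d}$.
\item If $a_i$ is the $i$-th child of $a$, add a block consisting of $x_{a,i}$, $y_{a_i}$ and $d-2$ new points. This block is called a {\em link}.
\end{enumerate}
We call $y_a$ the {\em output} of $a$. The incidence graph is a tree, and each terminal lies in exactly one block.

\stmt{Lemma~4} A choice of values in $\{0,1\}$ on the terminals of an exclusion tree extends to a global assignment if and only if some terminal has the value $0$.

\pf If all children of $a$ have output value $1$, the links force $x_{a,1},\dots,x_{a,d_a}$ to have the value $0$. For an inner node other than the root, this forces $v(y_a)=1$. So if all terminals have the value $1$, all points of the root block have the value $0$, which is impossible.

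Suppose instead that some terminal has the value $0$, and work from the leaves to the root. If a child $a_i$ of $a$ has output value $0$, choose one such child and give the $1$ of $B_a$ to $x_{a,i}$. Otherwise give it to $y_a$. The value $0$ passes along the outputs up to a child of the root, so the first case applies at the root. Each link now has at most one point of value $1$. If it has none, give $1$ to one of its $d-2\ge1$ new points. \epf

In a realization of an exclusion tree, consider an inner node $a$. Let $u_1,\dots,u_d$ be the rays of $B_a$, and let $n_1,\dots,n_{d_a}$ be the rays of the outputs of its children. Thus $n_i\perp u_i$. We call the node {\em regular} if the real-linear map
\begin{equation}\label{reg}
K\longmapsto\big(\langle n_i|K|u_i\rangle\big)_{i=1}^{d_a}
\end{equation}
from the skew-Hermitian matrices over $\F$ to $\F^{d_a}$ is onto. The realization is {\em regular} if all inner nodes are regular. This is an open condition, and it does not depend on the choice of unit vectors.

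\stmt{Lemma~5} Let $r$ be a regular realization of an exclusion tree, and let $\gamma>0$. Every placement of the terminals sufficiently close to that of $r$ extends to a realization within distance $\gamma$ of $r$.

\pf At an inner node, consider the equations $\langle n_i'|U|u_i\rangle=0$, $1\le i\le d_a$, for a unitary $U$. They hold when $U=I$ and $n_i'=n_i$, and their derivative with respect to $U$ at this solution is (\ref{reg}). By the implicit function theorem, they have a solution $U$ that depends continuously on $(n_i')$ near $(n_i)$ and equals $I$ at $(n_i)$. Move $B_a$ by this unitary, working from the leaves to the root.

In each link, the two rays now prescribed are orthogonal. Apply the Gram-Schmidt process to these two rays followed by the old positions of the other $d-2$ points. All the new rays tend to the old ones as the displacement of the terminals tends to zero. \epf

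\stmt{Lemma~6} For any two oblique rays $\varphi,\chi$, there is an exclusion tree with a regular realization in which every terminal is placed at $\varphi$ or at $\chi$.

\pf Define {\em reachable} rays inductively. The rays $\varphi$ and $\chi$ are reachable. Suppose that $n_1,\dots,n_{d-1}$ are reachable, that $u_1,\dots,u_d$ is an orthogonal basis with $n_i\perp u_i$ for $i<d$, and that (\ref{reg}) is onto $\F^{d-1}$. Then $u_d$ is reachable.

It suffices to find reachable rays $n_1,\dots,n_d$ and an orthogonal basis $u_1,\dots,u_d$ with $n_i\perp u_i$ for which (\ref{reg}) is onto $\F^d$. Indeed, we use these at the root and unfold the definition, taking a separate subtree for each occurrence of a reachable ray. The links are completed to bases arbitrarily.

To check surjectivity we use the matrices
\[
K_{ij}(\xi)=\xi|u_j\rangle\langle u_i|-\bar\xi|u_i\rangle\langle u_j|,\qquad \xi\in\F,\quad i\ne j,\quad i\le d_a.
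\]
The image of $K_{ij}(\xi)$ under (\ref{reg}) has $i$-th coordinate $\xi\langle n_i|u_j\rangle$. If $j\le d_a$, its $j$-th coordinate is $-\bar\xi\langle n_j|u_i\rangle$. All other coordinates vanish.

{\em Step 1.} If $b,b'$ are reachable and
\begin{equation}\label{step}
\langle b|w\rangle\langle w|b'\rangle=\langle b|b'\rangle\ne0,
\end{equation}
then $w$ is reachable. To see this, we may assume $w\ne b'$. Take a basis in which $u_d=w$ and $|u_1\rangle$ is proportional to $|b'\rangle-\langle w|b'\rangle|w\rangle$. Then $b\perp u_1$ by (\ref{step}), and $b'\perp u_2,\dots,u_{d-1}$. Put $n_1=b$ and $n_2=\dots=n_{d-1}=b'$. Each $\langle n_i|u_d\rangle$ is nonzero, so the matrices $K_{id}(\xi)$ show that (\ref{reg}) is onto.

{\em Step 2.} Let $b,b'$ be reachable and oblique. Choose phases so that $\langle b|b'\rangle=c\in(0,1)$. In a suitable orthonormal frame of three vectors, $|b\rangle$ and $|b'\rangle$ are
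\[
\Big(\sqrt{\tfrac{1+c}{2}},\ \pm\sqrt{\tfrac{1-c}{2}},\ 0\Big).
\]
For a unit vector with real coordinates $(w_1,w_2,w_3)$ in this frame, (\ref{step}) becomes
\begin{equation}\label{conic}
w_1^2-w_2^2=c\,(1+w_3^2).
\end{equation}
For $0\le\sigma\le\frac{1-c}{1+c}$, the two unit vectors
\[
\Big(\sqrt{\tfrac{1-\sigma+c(1+\sigma)}{2}},\ \sqrt{\tfrac{1-\sigma-c(1+\sigma)}{2}},\ \pm\sqrt{\sigma}\Big)
\]
satisfy (\ref{conic}), and their inner product is $1-2\sigma$. So there is a reachable pair with any prescribed inner product between $\frac{3c-1}{1+c}$ and $1$.

Start with $\varphi,\chi$. As long as $c\ge\frac13$, replace the pair by one with inner product $\max\{\frac{3c-1}{1+c},\frac14\}$. Replacing $c$ by $\frac{3c-1}{1+c}$ lowers $\frac1{1-c}$ by exactly $\frac12$. The process therefore stops, at a reachable pair with $0<c<\frac13$.

{\em Step 3.} In the frame of this last pair, the unit vectors
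\[
|q_0\rangle=\frac{(\sqrt{2c},\ 0,\ \sqrt{1-c})}{\sqrt{1+c}},\qquad
|q_\pm\rangle=\frac{(\sqrt{1-c},\ \pm\sqrt{1-3c},\ -\sqrt{2c})}{\sqrt{2-2c}}
\]
satisfy (\ref{conic}), so they are reachable. Moreover $q_0\perp q_\pm$ and $q_+\ne q_-$. Let $u_1$ be the ray in the span of $q_+,q_-$ that is orthogonal to $q_+$. Put $u_2=q_+$ and $u_3=q_0$, and complete these to a basis. Put
\[
n_1=q_+,\qquad n_2=q_0,\qquad n_3=q_-,\qquad n_j=q_+\quad(j\ge4).
\]
Then $n_i\perp u_i$ for all $i$. The images of $K_{12}(\xi)$, $K_{31}(\xi)$ and $K_{j2}(\xi)$ fill the coordinate axes $1$, $3$ and $j\ge4$, respectively. The image of $K_{23}(\xi)$ has second coordinate $\xi$. Hence (\ref{reg}) is onto $\F^d$. \epf

We now join exclusion trees together. A {\em network} is a diagram $H$ made of {\em variables} and {\em clauses}. Each variable $j$ is a block $\{z_{j,1},\dots,z_{j,d}\}$, and these blocks are disjoint. Each clause is a separate copy of an exclusion tree, in which every terminal is identified with some point $z_{j,i}$ with $i\ge2$. The restriction $i\geq2$ is essential: giving the value $1$ to $z_{j,1}$ makes every clause attached to $j$ satisfiable.

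Let $G$ be the bipartite multigraph on the variables and clauses that has one edge for each terminal, joining its clause to its variable. As part of the definition of a network, we require that
\begin{equation}\label{girth}
G\text{ has no cycle of length less than }g=9(d+1),
\end{equation}
where a double edge counts as a cycle of length $2$.

The {\em home} $h(x)$ of a point $x$ is the variable $j$ if $x=z_{j,i}$, and otherwise the clause that contains $x$. A set $S$ of vertices of $G$ is {\em closed} if it contains all variables of each of its clauses. The blocks of the members of a closed set $S$ form a diagram $H_S$, whose points are exactly those with home in $S$.

Each vertex of $G$ determines a subtree of the incidence graph of $H$, consisting of its blocks and the points that have it as home. These subtrees partition the vertices of the incidence graph, and contracting them gives $G$. This has two consequences.
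\begin{enumerate}
\item[(N1)] The incidence graph of $H$ has no cycle of length less than $g$.
\item[(N2)] If $S$ is closed and the induced graph $G[S]$ has no cycle, then $H_S$ is a forest whose components correspond to those of $G[S]$.
\end{enumerate}

Call a realization of a network {\em generic} if it is faithful and if any $d$ points whose homes are at pairwise distance at least $3$ in $G$ are placed at linearly independent rays. For a generic realization, the following procedure extends every possible event to a possible global assignment.

\begin{algorithm}[ht]
\renewcommand{\algorithmicrequire}{\textbf{Input:}}
\renewcommand{\algorithmicensure}{\textbf{Output:}}
\caption{Extending a Possible Event}
\begin{algorithmic}[1]
\REQUIRE a generic realization of a network, a state $\rho$, and a point $u$ with $p_\rho(u)>0$.
\STATE Let $Z=\{x:p_\rho(x)=0\}$. Choose a maximal subset of $h(Z)$ with pairwise distances at least $3$ in $G$. Call its members and $h(u)$ the {\em centres}.
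\STATE Let $S$ consist of the variables within distance $3$ of a centre, and of the clauses all of whose variables are among these.
\STATE Use Lemma~2 to find a $\rho$-possible assignment $v$ of $H_S$ with $v(u)=1$.
\STATE For each variable $j\notin S$, put $v(z_{j,1})=1$ and $v(z_{j,i})=0$ for $i\ge2$.
\STATE Use Lemma~4 to extend $v$ over each clause outside $S$.
\ENSURE a $\rho$-possible global assignment $v$ with $v(u)=1$.
\end{algorithmic}
\end{algorithm}

\stmt{Theorem~1} The rays of a generic realization of a network form a complete system, whose contexts are exactly the blocks. No state is logically contextual on this system.

\pf By faithfulness, different points have different rays, and two rays are orthogonal exactly when their points share a block. Suppose that a set of mutually orthogonal rays contains $x\neq y$, and let $B$ be a block containing both. A member outside $B$ would produce a cycle of length $4$ or $6$ in the incidence graph, contrary to (N1). So every such set lies in a block, and the contexts are the blocks.

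It remains to show that Algorithm~1 is correct. The rays of $Z$ lie in the kernel of $\rho$, so no $d$ of them are linearly independent. By genericity, the subset chosen in line 1 has at most $d-1$ members. Hence there are at most $d$ centres. By maximality, every member of $h(Z)$ is within distance $2$ of a centre. The set $S$ is closed and contains every vertex within distance $2$ of a centre. Therefore $H_S$ contains $Z$ and $u$.

Let $W\supseteq S$ be the set of vertices within distance $4$ of a centre. Suppose that $G[W]$ has a cycle, and take a shortest one, of length $l$. By (\ref{girth}), $l\ge9(d+1)$. So we can choose $d+1$ vertices on it whose pairwise distances along the cycle are at least $9$. Two of them are within distance $4$ of the same centre, and are therefore joined in $G[W]$ by a path of length at most $8$. This path differs from the shorter arc between them. Their union contains a cycle of length at most $8+l/2<l$, a contradiction. By (N2), $H_S$ is a forest, and line 3 can be carried out.

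After line 4, all variables have values. By the definition of $S$, each clause outside $S$ has a variable $j\notin S$. The corresponding terminal is some $z_{j,i}$ with $i\ge2$, so it has the value $0$. Thus Lemma~4 applies to the clause. Different clauses share only terminals, so the extensions in line 5 do not conflict. Finally, all points outside $H_S$ have positive probability. The resulting assignment is therefore $\rho$-possible. \epf

Generic realizations can be obtained from very degenerate ones.

\stmt{Lemma~7} Suppose that a realization $r_0$ of a network is regular on every clause. Then there are generic realizations arbitrarily close to $r_0$.

\pf Let $\Omega$ be the set of realizations that are regular on every clause. It is open among all realizations and contains $r_0$. Genericity is a finite conjunction of open conditions. Each concerns either two points with no common block, or $d$ points whose homes are at pairwise distance at least $3$. A finite intersection of open dense sets is dense, so it suffices to show that each condition is dense in $\Omega$.

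Fix a condition and $r\in\Omega$. Let $S$ consist of the homes of the points concerned, together with the variables of those homes that are clauses. Then $S$ is closed and has at most $d$ clauses. A cycle of $G[S]$ would have length at most $2d<g$, so $H_S$ is a forest by (N2). For a condition of the second kind, $G[S]$ is a disjoint union of $d$ stars, one around each home. The $d$ points then lie in different components of $H_S$.

By Lemma~3, an arbitrarily small perturbation of $r$ on $H_S$ satisfies the condition. Keep the variables outside $S$ fixed. The terminals of the clauses outside $S$ have then moved arbitrarily little, so Lemma~5 provides new positions for the other points of these clauses. We obtain a realization of the whole network that satisfies the condition and is arbitrarily close to $r$. It lies in $\Omega$ once it is close enough. \epf

\section{SIC Sets without Logical Contextuality}

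We can now state the main result.

\stmt{Theorem~2} Let $d\ge3$, let $\F$ be $\mathbb{R}$ or $\mathbb{C}$, and let $0<\varepsilon\le\frac13$. There is a complete system $\mathcal{M}$ of rays of $\F^d$ with the following properties.
\begin{enumerate}
\item[(i)] No state on $\mathbb{C}^d$ is logically contextual. In particular, no state is strongly contextual.
\item[(ii)] Every state $\rho$ satisfies
\[
1-m(\rho)-\varepsilon<\CF(\rho)<1-m(\rho).
\]
In particular, $\CF(\rho)>1-\frac1d-\varepsilon$ for every state, and $\CF(\rho)>1-\varepsilon$ for every pure state.
\item[(iii)] There is a nonempty subset $Y\subseteq\mathcal{M}$ such that, for every global assignment $v$ and every state $\rho$,
\[
\frac1{|Y|}\sum_{u\in Y}v(u)>1-\varepsilon
\qquad\text{and}\qquad
\frac1{|Y|}\sum_{u\in Y}p_\rho(u)<\frac1d+\varepsilon.
\]
Since $\frac1d+\varepsilon\le1-\varepsilon$, one noncontextuality inequality is violated by every state.
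\end{enumerate}

We shall choose a network in which every global assignment gives the value $1$ to almost all of the first points $z_{j,1}$. Put
\[
\eta=\varepsilon/5,\qquad L=\lceil1/\eta\rceil,\qquad \delta=\eta/(d-1).
\]
Choose orthogonal bases $E_t=(e_{t,1},\dots,e_{t,d})$, $1\le t\le T$, such that:
\begin{enumerate}
\item[(E1)] Rays belonging to different bases are oblique.
\item[(E2)] Every ray of $\F^d$ is at distance less than $\eta$ from $e_{t,1}$ for at least $L$ values of $t$.
\end{enumerate}
To obtain them, take a finite $\eta/2$-net of projective space, and take $L$ copies of a basis beginning with each ray of the net. Regard these as disjoint blocks, and use Lemma~3(a) to achieve (E1) by a perturbation of size less than $\eta/2$.

A {\em label} is a quadruple $\kappa=(t,i;t',i')$ with $t<t'$ and $i,i'\ge2$. For each label, fix an exclusion tree $\Gamma_\kappa$ and a regular realization of it whose terminals are placed at $e_{t,i}$ or $e_{t',i'}$. This is possible by (E1) and Lemma~6. Let $\Lambda$ be the number of labels, and let $k$ be the largest number of terminals of these trees.

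For a positive integer $N$, write $[N]=\{1,\dots,N\}$. Our variables are the pairs $(t,s)$ with $1\le t\le T$ and $s\in[N]$. We call $t$ the {\em type} of the variable. A {\em clause with label} $\kappa=(t,i;t',i')$ is a copy of $\Gamma_\kappa$ in which each terminal placed at $e_{t,i}$ is identified with some $z_{(t,s),i}$, and each terminal placed at $e_{t',i'}$ is identified with some $z_{(t',s),i'}$. The index $s$ is chosen separately for each terminal.

\stmt{Lemma~8} For all sufficiently large $N$, there is a network of such clauses with the following property. For every label $(t,i;t',i')$ and all $J,J'\subseteq[N]$ of size at least $\delta N$, some clause with this label has all its variables in $(\{t\}\times J)\cup(\{t'\}\times J')$.

\pf Put $D=\lceil16\delta^{-k}\rceil$. Take $DN$ clauses with each label, and choose the indices $s$ of all terminals independently and uniformly in $[N]$.

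Fix a label and sets $J,J'$. The number of clauses of the required kind is binomial, with mean at least $DN\delta^k\ge16N$. Chernoff's bound says that a binomial variable with mean $\nu$ is at most $\nu/2$ with probability at most $e^{-\nu/8}$. So this number is at most $8N$ with probability at most $e^{-2N}$. There are at most $\Lambda4^N$ choices of the label and the sets, and $4<e^2$. Hence, with probability tending to $1$, every choice has more than $8N$ such clauses.

A cycle of length $2l$ in $G$ is specified by a sequence of $l$ distinct clauses and an ordered pair of distinct terminals in each. There are at most $(\Lambda DNk^2)^l$ such specifications. For one of them to give a cycle, the variables must coincide in each of $l$ disjoint pairs of terminals. This has probability at most $N^{-l}$. The expected number of cycles of length less than $g$ is therefore at most $\sum_{1\le l<g/2}(\Lambda Dk^2)^l$, which does not depend on $N$. By Markov's inequality, there are at most $N$ such cycles with probability tending to $1$.

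Choose an outcome with both properties, and delete one clause from each of these cycles. Then (\ref{girth}) holds, and more than $7N$ clauses of the required kind remain for each label and each pair $J,J'$. \epf

\noindent{\em Proof of Theorem~2:} Take a network given by Lemma~8. Place each variable of type $t$ at $E_t$, and place each clause with label $\kappa$ according to the fixed realization of $\Gamma_\kappa$. These placements agree at the terminals, so they define a realization $r_0$ that is regular on every clause. By Lemma~7, there is a generic realization within distance $\eta$ of $r_0$. Let $\mathcal{M}$ be its set of rays. Theorem~1 shows that $\mathcal{M}$ is complete and proves (i). Lemma~1 then gives the upper bound in (ii).

Let $v$ be a global assignment. Call a type $t$ {\em exceptional} if $v(z_{(t,s),1})=0$ for more than $\eta N$ values of $s$. For such a type there is an $i\ge2$ for which the set $J=\{s:v(z_{(t,s),i})=1\}$ has size at least $\delta N$. If two types $t<t'$ were exceptional, Lemma~8 would give a clause all of whose terminals have the value $1$. This contradicts Lemma~4. So at most one type is exceptional.

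For a ray $w$ of $\F^d$, choose $L$ types as in (E2). Let $Y_w$ be the set of the $LN$ rays at which the points $z_{(t,s),1}$ of these types are placed. Each of them is within distance $2\eta$ of $w$. At least $L-1$ of the chosen types are not exceptional, and $(L-1)/L\ge1-\eta$. Hence, for every global assignment $v$ and every state $\rho$,
\begin{equation}\label{key}
\frac1{LN}\sum_{u\in Y_w}v(u)\ge(1-\eta)^2,
\qquad
\frac1{LN}\sum_{u\in Y_w}p_\rho(u)\le p_\rho(w)+2\eta.
\end{equation}

Given $\rho$, choose $w$ with $p_\rho(w)=m(\rho)$. Average the constraints in (\ref{ncf}) over $u\in Y_w$. By (\ref{key}),
\[
(1-\eta)^2\,\NCF(\rho)\le m(\rho)+2\eta.
\]
Since $\eta\le\frac1{15}$, we have $(1-\eta)^{-2}\le1+3\eta$. Using also $m(\rho)\le\frac13$, we get
\[
\NCF(\rho)\le(m(\rho)+2\eta)(1+3\eta)\le m(\rho)+3\eta+6\eta^2<m(\rho)+\varepsilon.
\]
This proves the lower bound in (ii).

For (iii), take an orthogonal basis $w_1,\dots,w_d$ of $\F^d$ and put $Y=Y_{w_1}\cup\dots\cup Y_{w_d}$. The union is disjoint, because orthogonal rays are at distance $1>4\eta$. By (\ref{key}), the average of $v$ over $Y$ is at least $(1-\eta)^2>1-\varepsilon$. The average of $p_\rho$ over $Y$ is at most
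\[
\frac1d\sum_{i=1}^d\big(p_\rho(w_i)+2\eta\big)=\frac1d+2\eta<\frac1d+\varepsilon.
\]
This completes the proof. \epf

By the example in Section~2, any two non-orthogonal rays of $\mathcal{M}$ take the value $1$ together in some global assignment. Thus $\mathcal{M}$ is a SIC set that contains no $01$-gadget.

Lemma~1 shows that Theorem~2 is sharp in two senses. The term $\varepsilon$ cannot be removed while (i) holds. Moreover, for each state $\rho$, the supremum of $\CF(\rho)$ over the systems with no logically contextual state is $1-m(\rho)$, the same as its supremum over all complete systems that are not Kochen-Specker sets.

\section{Conclusion}

In every dimension $d\ge3$, we have constructed SIC sets of rank-one projectors on which no quantum state is logically contextual. Together with Hardy's state-dependent paradox, this shows that SIC and logical contextuality are independent properties, which strengthens the independence of SIC and strong contextuality proved in \cite{nwl}. Excluding logical contextuality also costs arbitrarily little in contextual fraction: a single set comes within $\varepsilon$ of the largest value allowed outside Kochen-Specker sets, for all states simultaneously. Our construction proves existence, and we have neither optimized the number of rays nor given explicit coordinates. It remains open to find the smallest SIC set without logically contextual states, and to determine how its size must grow as the contextual fraction approaches the bound of Lemma~1.

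\end{document}
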